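\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Gaps and sign changes of asymptotic expansions\\ in Carleman-Roumieu classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
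Given a Carleman-Roumieu class in a bounded sector of any opening, or in an interval, and a set $\La$ of positive integers, we determine how fast the coefficients of a series in the image of the Borel map can grow if the series is supported in $\La$, or changes sign only at $\La$. The bound is explicit, and it is exact up to a geometric factor for derivation closed weight sequences. Without derivation closedness, we obtain a necessary and sufficient condition for all such series to converge, and we extend Fabry's theorem, together with P\'olya's converse, to quasianalytic continuation.
\par\medskip
\noindent Key words: Carleman-Roumieu classes, asymptotic expansions, Borel map, gap theorems, quasianalyticity.
\par\medskip
\noindent 2020 MSC: Primary 30D60; secondary 26E10, 30B10, 30E15.
\end{abstract}

\section{Introduction}

Which formal power series are asymptotic expansions of functions in the Carleman-Roumieu class defined by a weight sequence $\M=(M_p)_{p\in\N_0}$? In narrow sectors the obvious growth condition on the coefficients is the only restriction. For strongly regular sequences this was proved by V.~Thilliez~\cite{Thilliez03}, in sectors of opening less than $\pi\ga(\M)$, where $\ga(\M)$ is his growth index. J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite{JSS21} extended the result to derivation closed sequences and showed that it fails in sectors of larger opening, and with I.~Miguel-Cantero~\cite{JMSS} they gave a constructive proof based on optimal flat functions. When the Borel map is not surjective, much less is known about its image.

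Two obstructions are classical for a quasianalytic class in an interval. The first is lacunarity: T.~Carleman~\cite{Carleman} attached to each such class a sequence of exponents so sparse that the Taylor series supported in it must converge (see also~\cite{Thilliez08}). The second is positivity: by a theorem of S.~T\"acklind and T.~Bang~\cite{Bang}, conjectured by \'E.~Borel, a Taylor series with nonnegative coefficients must converge (see~\cite[Sect.~5.2]{NSV}). These facts underlie the nonsurjectivity results in~\cite{RS,ES}. A.~Kiro~\cite{Kiro} has described the image for classes in an interval defined by sufficiently regular weights, which also gives information on positive and on sparse series; for such weights, the interval case of our results should be compared with his work. Sufficient conditions for a sparse series to have no quasianalytic continuation were given by A.~F.~Leont'ev~\cite{Leontev}. In unbounded domains, gaps lead to S.~Mandelbrojt's problems of generalized quasianalyticity~\cite{Mandelbrojt}, studied by W.~H.~J.~Fuchs~\cite{Fuchs} and P.~Malliavin~\cite{Malliavin}. There one asks whether the function must vanish. In a bounded domain polynomials always belong to the class, and the question is instead whether the series must converge and, if not, how fast it can diverge.

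We answer this local question for an arbitrary set $\La\subset\N$ and an arbitrary opening, both for classes with uniform asymptotics and for classes with bounded derivatives. Our first result, Theorem~\ref{th.growth}, gives an explicit sequence $(N_p)$ that bounds the coefficients of every series in the image whose signs change only at $\La$. The bound is attained on $\La$ by a series supported in $\La$. For derivation closed sequences the two estimates agree up to a geometric factor, so that prescribing the signs costs exactly as much as prescribing the gaps. The surjectivity theorem quoted above corresponds, for germs, to the case $\La=\emptyset$.

Secondly, Theorem~\ref{th.gap} characterizes the convergence of all these series, with no regularity assumption on $\M$ or $\La$. For instance, consider the functions with $|f^{(p)}|\le CA^pM_p$ in $(0,b)$, where $m_p=M_{p+1}/M_p$ is nondecreasing and $m_p/p\to\infty$, and let $\La$ be infinite. All their Taylor series at $0$ supported in $\La$ (equivalently, changing sign only at $\La$) converge if and only if the class is quasianalytic and
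\begin{equation}\label{eq.intro}
\sum_{\la\in\La,\ p<\la\le q}\frac1\la=O\Big(1+\sum_{p<n\le q}\frac1{m_n}\Big),\qquad q\ge p\to\infty .
\end{equation}
Thus the M\"untz sum has to be dominated by the Denjoy-Carleman sum on every block. Theorem~\ref{th.Fabry} shows that all these series converge in the whole disc $|z|<b$ if and only if the same holds with $o$ in place of $O$. For the analytic class this last condition would say that $\La$ has density zero, as in the theorems of E.~Fabry and G.~P\'olya (see~\cite{Eremenko}).

As in~\cite{Mandelbrojt,Fuchs,Malliavin}, we regard the coefficients as residues of a Mellin transform and use Fuchs' product. The new ingredient is a pair consisting of a contour and a multiplier, built together one dyadic scale at a time. Moving the contour to the right makes room for a larger multiplier, which in turn lets the contour move further. In the spirit of Bang's proof of the Denjoy-Carleman theorem, this process ends after finitely many steps. Since the contour is then bounded, no Phragm\'en-Lindel\"of argument is needed.

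Section~\ref{s.prelim} fixes the notation and contains two auxiliary estimates. Section~\ref{s.growth} is devoted to the optimal growth of the coefficients, and Section~\ref{s.gap} to the gap theorems. Some examples are computed in Section~\ref{s.ex}.

\section{Preliminaries}\label{s.prelim}

\subsection{Weight sequences and associated functions}

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A sequence $\M=(M_p)_{p\in\N_0}$ of positive numbers with $M_0=1$ is a \emph{weight sequence} if its quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. It is \emph{derivation closed}, or satisfies (dc), if $m_p\le D^{p+1}$ for some $D>0$ and all $p$. For $t>0$ we put $\nu(t)=\#\{j\in\N_0:m_j\le t\}$ and
\begin{equation}\label{eq.omega}
\omega(t)=\sup_{n\in\N_0}\log\frac{t^n}{M_n}=\sum_{j\ge0}\log^+\frac{t}{m_j}.
\end{equation}
If $t\le m_p$, the supremum is attained at some $n\le p$. For $L>0$ and $0<u\le v\le\infty$, termwise integration gives
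\begin{equation}\label{eq.nuint}
\int_u^v\nu(r/L)\,\frac{dr}{r^2}=\sum_{j\ge0}\Big(\frac1{\max\{Lm_j,u\}}-\frac1v\Big)^+ .
\end{equation}

\subsection{Classes in bounded sectors and the asymptotic Borel map}

For $\ga,b>0$, let $S_{\ga,b}$ be the sector $|\arg z|<\pi\ga/2$, $0<|z|<b$ of the Riemann surface of the logarithm, and let $S_{0,b}=(0,b)$. Functions in $S=S_{\ga,b}$ are assumed holomorphic if $\ga>0$, and smooth if $\ga=0$. We treat two kinds of classes at once, distinguished by a parameter $\sigma\in\{0,1\}$.

\begin{itemize}
\item If $\sigma=0$, we assume $\ga>0$ and let $\X(S)=\widetilde{\mathcal A}^u_{\{\M\}}(S)$. This is the class of functions $f$ for which there are a series $\widehat f=\sum a_pz^p$ and $A>0$ such that
$$\|f\|_A:=\sup_{z\in S,\ n\in\N_0}\frac{|f(z)-\sum_{p<n}a_pz^p|}{A^nM_n|z|^n}<\infty .$$
\item If $\sigma=1$, we assume $\ga\ge0$ and $m_p/p\to\infty$, and let $\X(S)=\mathcal A_{\{\M\}}(S)$. This is the class of functions $f$ such that, for some $A>0$,
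$$\|f\|_A:=\sup_{z\in S,\ n\in\N_0}\frac{|f^{(n)}(z)|}{A^nM_n}<\infty .$$
Here $\widehat f=\sum a_pz^p$ with $a_p=\lim_{z\to0}f^{(p)}(z)/p!$.
\end{itemize}
The second case includes the classes $\mathcal A_{\{\widehat{\mathbb L}\}}$ of~\cite{JMSS}, where $\widehat{\mathbb L}=(p!L_p)$ and $\mathbb L$ is any weight sequence. The \emph{Borel map} is $f\mapsto\widehat f$.

Each $\|\cdot\|_A$ defines a Banach space, which contains the polynomials and on which the functionals $a_p$ are continuous. The dilation $f(z)\mapsto f(tz)$ changes $(b,A,a_p)$ into $(b/t,tA,t^pa_p)$ and preserves the norm. We always write $\beta=\ga+\sigma>0$. In both cases, for every $L>0$,
\begin{equation}\label{eq.small}
\nu(Lt^\sigma)=o(t)\quad\text{and}\quad\omega(Lt^\sigma)=o(t),\qquad t\to\infty .
\end{equation}

\subsection{Gaps, sign changes and two auxiliary estimates}

Let $\La\subset\N$. A series $\sum a_pz^p$ is \emph{supported in} $\La$ if $a_p=0$ for $p\notin\La$. It \emph{changes sign only at} $\La$ if there are $\xi_p\in\{-1,1\}$ such that $\xi_p\Re a_p\ge0$ for all $p$ and $\xi_p=\xi_{p-1}$ for $p\in\N\setminus\La$, and the same is true, possibly with other signs, for $\Im a_p$. The first property implies the second. For $r>0$ we define the right-continuous functions
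$$h(r)=2\sum_{\la\in\La,\ \la\le r}\frac1\la,\qquad \ka(r)=\ga\log r-h(r).$$
They satisfy
\begin{equation}\label{eq.kappa}
-2-2\log(t/r)\le\ka(t)-\ka(r)\le\ga\log(t/r),\qquad 0<r\le t .
\end{equation}

Whenever a complex variable $s$ appears, we write $s=x+iy$ and $r=|s|$, and we use principal branches. Since $0\le\frac\pi2|y|-y\arg s\le x$ for $x>0$, we have
\begin{equation}\label{eq.ss}
r^{\ga x}e^{-\pi\ga|y|/2}\le|s^{\ga s}|\le(er)^{\ga x}e^{-\pi\ga|y|/2},\qquad x>0 .
\end{equation}
We also note that if $\dist(s,Z)\ge1/2$, where $Z\subset\R$ has gaps at least $1$, then the $j$-th smallest distance $d_j$ from $s$ to the points of $Z$ satisfies
\begin{equation}\label{eq.dj}
d_j\ge j/4,
\end{equation}
because $j\le 2d_j+1\le4d_j$.

The next lemma is Fuchs' estimate~\cite{Fuchs}, with the dependence on the density made explicit.

\begin{lemma}\label{l.Fuchs}
Let $0<\eta\le1$ be such that $\#(\La\cap[1,t])\le\eta t$ for all $t\ge1$. Let $Z$ be either $\La$ or $\La-\frac12$, and put
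$$H(s)=\prod_{\zeta\in Z}\frac{\zeta-s}{\zeta+s}\,e^{2s/\zeta},\qquad x>0 .$$
There is an absolute constant $c_0$ such that $\log|H(s)|\le x(h(r)+c_0\sqrt\eta)$ for all $s$, and $\log|H(s)|\ge x(h(r)-c_0\sqrt\eta)$ if $\dist(s,Z)\ge1/2$.
\end{lemma}

\begin{proof}
The set $Z$ has at most $2\eta t$ points in $(0,t]$. If $\zeta>2r$, the logarithm of the corresponding factor is purely imaginary at $iy$, and its derivative is at most $3r^2/\zeta^3$ in modulus on $[iy,s]$. So these factors contribute $O(\eta x)$ to $\log|H(s)|$. Moreover $2\sum_{\zeta\le2r}1/\zeta=h(r)+O(\eta)$, since $\min\La\ge1/\eta$. Therefore
$$\log|H(s)|=xh(r)+O(\eta x)-\Sigma,\qquad \Sigma=\frac12\sum_{\zeta\le2r}\log\Big(1+\frac{4\zeta x}{|s-\zeta|^2}\Big)\ge0 ,$$
which gives the upper bound. The sum $\Sigma$ has $k\le4\eta r$ terms. If $x\le r/2$, then $|s-\zeta|\ge r/2$ and $\Sigma=O(\eta x)$. If $x>r/2$ and $\dist(s,Z)\ge1/2$, then~\eqref{eq.dj} gives
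$$\Sigma\le\sum_{j\le k}\log(1+3r/d_j)\le\sum_{j\le k}\sqrt{12r/j}=O(\sqrt\eta\,x).\qedhere$$
\end{proof}

\begin{lemma}\label{l.Mellin}
Let $b>1$, $f\in\X(S_{\ga,b})$ and $\|f\|_A\le1$. Put
$$F(s)=\int_0^1f(t)t^{-s-1}dt\quad(x<0),\qquad E_\pm(s)=i\int_0^{\mp\pi\ga/2}f(e^{i\phi})e^{-i\phi s}d\phi .$$
Then $F$ extends meromorphically to $\C$, with at most simple poles at the points $k\in\N_0$ and residues $-a_k$. The functions $E_\pm$ are entire, and $|E_\pm|\le\pi\ga/2$ on $\R$. If $k\in\N$, $\frac12\le x\le k-\frac12$, $\dist(s,\Z)\ge\frac12$ and $\pm y\ge0$, then
\begin{equation}\label{eq.Mellin}
|F(s)+E_\pm(s)|\le44\,e^{-\pi\ga|y|/2}\sum_{l=0}^kM_l\Big(\frac{22A}{r^\sigma}\Big)^l .
\end{equation}
\end{lemma}

\begin{proof}
The assertions on $E_\pm$ follow from $|f|\le1$. Let $|\theta|<\pi\ga/2$, or $\theta=0$ if $\ga=0$, and put $g(t)=f(te^{i\theta})$. By Cauchy's theorem, for $x<0$,
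\begin{equation}\label{eq.rotate}
F(s)+i\int_0^\theta f(e^{i\phi})e^{-i\phi s}d\phi=e^{-i\theta s}\int_0^1g(t)t^{-s-1}dt .
\end{equation}
The last integral is continued to $x<k$ by the expression
$$\sum_{l<k}\frac{a_le^{il\theta}}{l-s}+\int_0^1\Big(g(t)-\sum_{l<k}a_le^{il\theta}t^l\Big)t^{-s-1}dt .$$
This gives the poles and residues of $F$. If $\sigma=0$, it also bounds the integral by $2\sum_{l\le k}M_lA^l$ for the values of $s$ in the statement. If $\sigma=1$, integration by parts shows that the integral equals
$$-\sum_{l<k}\frac{g^{(l)}(1)}{s(s-1)\cdots(s-l)}+\frac1{s(s-1)\cdots(s-k+1)}\int_0^1g^{(k)}(t)t^{k-1-s}dt .$$
Here $|s(s-1)\cdots(s-l)|\ge(r/22)^{l+1}$. Indeed, if $r\ge2l$ each factor is at least $r/2$, and otherwise~\eqref{eq.dj} bounds the product from below by $(l+1)!/4^{l+1}\ge(r/8e)^{l+1}$. So the integral is bounded by $44\sum_{l\le k}M_l(22A/r)^l$. Since $|e^{-i\theta s}|=e^{\theta y}$, we obtain~\eqref{eq.Mellin} by letting $\theta\to\mp\pi\ga/2$ in~\eqref{eq.rotate}.
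\end{proof}

\section{Optimal growth in the image of the Borel map}\label{s.growth}

\subsection{The extremal sequence}

Fix $\M$, $\sigma$, $\ga$ and $\La$. For $p\in\N$ and $\tau\ge1$ we put
$$Y(r)=Y_{p,\tau}(r)=\tau r^\sigma e^{\ka(r)-\ka(p)},\qquad r\ge p .$$
By~\eqref{eq.kappa} and $4e^2<30$, we have
\begin{equation}\label{eq.Y}
Y(t)\le(t/r)^\beta Y(r)\quad(r\le t),\qquad Y(t)\ge Y(r)/30\quad(r\le t\le2r).
\end{equation}
Let $q(p,\tau)$ be the least $r\ge p$ with $\tau e^{\ka(r)-\ka(p)}\le1$, or $\infty$ if there is none. If $q=q(p,\tau)$ is finite, then it belongs to $\{p\}\cup\La$, and
\begin{equation}\label{eq.atq}
e^{-2}\le\tau e^{\ka(q)-\ka(p)}\le1 .
\end{equation}

\begin{defi}\label{d.N}
A number $\tau\ge1$ is \emph{admissible} at $p$ if
$$\int_p^{q(p,\tau)}\nu\big(Y_{p,\tau}(r)\big)\frac{dr}{r^2}\le3 .$$
We let $\tau_p$ be the supremum of these numbers, and we define
$$N_p=\min_{0\le n\le p}M_n\,p^{-\sigma n}\,\tau_p^{\,p-n}.$$
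\end{defi}

The integral is nondecreasing in $\tau$ and vanishes for $\tau=1$. If $\tau>30$ is admissible, then $q(p,\tau)\ge2p$ and $Y\ge\tau/30$ on $[p,2p]$, so that $\nu(\tau/30)\le6p$. Hence
\begin{equation}\label{eq.taubound}
1\le\tau_p\le30\max\{1,m_{6p}\}.
\end{equation}
For $\La=\emptyset$, the form of $N_p$ is akin to the condition of J.~Schmets and M.~Valdivia~\cite{SV} for the mixed Borel problem on the line.

\subsection{Estimates from above}

The parameters $\ep$ and $\eta$ below may be taken equal to $1$ everywhere except in Theorem~\ref{th.Fabry}.

\begin{prop}\label{p.upper}
There is $c_1\ge30$, depending only on $\ga$ and $\sigma$, with the following property. Let $b>1$, $A\ge1$, and let $f\in\X(S_{\ga,b})$ be such that $\|f\|_A\le1$ and $\widehat f$ changes sign only at $\La$. Let $\eta$ be as in Lemma~\ref{l.Fuchs} and $0<\ep\le1$. Suppose that $p\in\N$, $p\le q<\infty$ and $\tau\ge1$ satisfy
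\begin{equation}\label{eq.hyp}
\tau e^{\ka(r)-\ka(p)}\ge1\quad\text{for }p\le r\le2q,\qquad \int_p^q\nu\Big(\frac{Y_{p,\tau}(r)}{c_1A}\Big)\frac{dr}{r^2}\ge\frac3\ep .
\end{equation}
Then, for $1\le n\le p$,
$$|a_p|\le\Big(\frac{c_1p}{n}\Big)^{c_1n}e^{c_1(\ga+\ep+\sqrt\eta)p}\max\Big\{1,M_n\Big(\frac{A}{p^\sigma}\Big)^n\Big\}\,\tau^{p-n+3/2}.$$
\end{prop}

\begin{proof}
We write $C$ for constants depending only on $\ga$ and $\sigma$. It suffices to estimate $\Re a_p$, as the imaginary part is treated in the same way. Let $\xi_k$ be the signs attached to $(\Re a_k)$. Removing points from $\La$ preserves the hypotheses on $\eta$ and~\eqref{eq.hyp}, so we may assume that $\xi_k\ne\xi_{k-1}$ exactly for $k\in\La$. Put $A_1=22A$ and $A_2=120A_1$, and require that $c_1A\ge(2e)^\beta A_2$.

\emph{Step 1: a recursion that stops.} Put $r_j=2^jp$, $V_0=0$ and
$$\nu_j=\nu\big(e^{V_j}Y(r_j)/A_2\big),\qquad V_{j+1}=V_j+\beta\ep\,\nu_j/r_j,\qquad j\in\N_0 .$$
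We claim that $\nu_j>r_j$ for some $j$ with $r_j\le q$. Otherwise $V_{j+1}-V_j\le\beta$ whenever $r_j\le q$. The numbers $R_j=r_je^{V_j/\beta}$ increase from $p$ to $\infty$. If $t\le q$ and $R_j\le t<R_{j+1}$, then $r_j\le q$, and~\eqref{eq.Y} gives $Y(t)\le(2e)^\beta e^{V_j}Y(r_j)$. Hence $\nu(Y(t)/(c_1A))\le\nu_j$, and the integral in~\eqref{eq.hyp} is at most
$$\sum_{r_j\le q}\frac{\nu_j}{R_j}=\frac1{\beta\ep}\sum_{r_j\le q}(V_{j+1}-V_j)e^{-V_j/\beta}\le\frac e{\beta\ep}\int_0^\infty e^{-v/\beta}dv=\frac e\ep .$$
This contradicts~\eqref{eq.hyp}. Let $J$ be the first index with $\nu_J>r_J$, so that $r_J\le q$.

\emph{Step 2: the contour.} Put $k_j=\max\{n,\nu_j\}\le r_j$ for $j<J$, and $k_J=r_J+1\le\nu_J$. Let $\Gamma_+$ be the following polygon. Its \emph{first side} goes from $n-\frac12$ to $n-\frac12+ir_0$. Then, for $j=0,\dots,J$, it moves horizontally at height $r_j$ to the abscissa $k_j-\frac12$, and from there vertically, up to height $r_{j+1}$ if $j<J$ and down to the real axis if $j=J$. Let $\Gamma_-$ be its reflection in the real axis.

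The closed curve $\Gamma=\Gamma_+\cup\Gamma_-$ surrounds exactly the integers $n,\dots,r_J$. On $\Gamma$ we have $\dist(s,\Z)\ge\frac12$ and $r\le2q$, and $\int_\Gamma|1+s|^{-2}|ds|\le C$. For every point of $\Gamma_\pm$ outside the first side there is $j\le J$ such that
\begin{equation}\label{eq.index}
r_j\le r\le4r_j,\qquad n-\tfrac12\le x\le k_j-\tfrac12 .
\end{equation}
(On a horizontal side, take the index of the adjacent vertical side with the larger abscissa, and take $j=0$ at height $r_0$.)

\emph{Step 3: the multiplier.} For $x>0$ define
$$\chi(s)=s-\frac{20}3\int_{4/3}^{5/3}\frac{s\,dt}{s^2+t^2}.$$
This function extends holomorphically to $|s|<4/3$, where it is odd, real on the real axis and $O(s^3)$. So $|\Re\chi(s)|\le Cxr^2$ for $r\le1$. Moreover
$$x-\Re\chi(s)=\frac{10}3\int_{4/3}^{5/3}\Big(\frac x{|s-it|^2}+\frac x{|s+it|^2}\Big)dt$$
lies in $[0,C]$, and it is at most $Cx/r^2$ if $|y|\notin(1,2)$, because then $|s\pm it|\ge r/6$. Put
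$$\psi(s)=\beta\ep\sum_{j<J}\nu_j\,\chi(s/r_j),\qquad V(r)=\beta\ep\sum_{j<J,\ r_j<r}\frac{\nu_j}{r_j}.$$
Then $V$ is nondecreasing and $V(r_j)=V_j$ for $j\le J$. We claim that
\begin{equation}\label{eq.psi}
|\Re\psi(s)-xV(r)|\le C\ep x,\qquad s\in\Gamma\cup(0,\infty).
\end{equation}
Recall that $\nu_j\le r_j$ for $j<J$. A term with $r_j\ge r$ gives an error of at most $C\ep x(r/r_j)^2$. A term with $r_j<r$ and $|y|\notin(r_j,2r_j)$ gives at most $C\ep x(r_j/r)^2$. These errors add up to $C\ep x$. There is at most one $j$ with $r_j<|y|<2r_j$. For it, $x$ equals $k_j-\frac12$ or $k_J-\frac12$, so $\nu_j\le2x$ and the error is again at most $C\ep x$. This proves~\eqref{eq.psi}.

Let $H$ be the product in Lemma~\ref{l.Fuchs} for $Z=\La-\frac12$. Put $\delta=c_0\sqrt\eta+C\ep$, with the constant in~\eqref{eq.psi}, and $a=5\beta+3$. Define
$$\Phi(s)=H(s)\,s^{-\ga s}\,e^{-\psi(s)}\big(\tau e^{\delta-\ka(p)}\big)^{-s}\Big(1+\frac sp\Big)^{-2n}(1+s)^{-a},\qquad x>0 .$$
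This function is holomorphic, it is real on $(0,\infty)$, and it changes sign there exactly at the points of $Z$. Hence \emph{all the numbers $\Phi(k)\Re a_k$, $k\in\N$, have the same sign}. Put $W(r)=\tau e^{\ka(r)-\ka(p)+V(r)}$. By Lemma~\ref{l.Fuchs}, \eqref{eq.ss} and~\eqref{eq.psi},
\begin{align}
|\Phi(s)|&\le W(r)^{-x}e^{\pi\ga|y|/2}|1+s/p|^{-2n}|1+s|^{-a},\qquad s\in\Gamma\cup(0,\infty),\label{eq.Phiup}\\
|\Phi(p)|&\ge\tau^{-p}e^{-2\delta p}\,4^{-n}(1+p)^{-a}.\label{eq.Philow}
\end{align}
For $p\le r\le2q$, the relations~\eqref{eq.hyp} and~\eqref{eq.kappa}, together with $V(r)\le\beta\log_2(2r)$ and $|1+s/p|\ge r/p$, give
\begin{equation}\label{eq.W}
1\le W(r)\le\tau(2r)^{3\beta},\qquad W(r)^{-n}|1+s/p|^{-2n}\le e^{2n}\tau^{-n}.
\end{equation}

\emph{Step 4: conclusion.} Let $F$ and $E_\pm$ be as in Lemma~\ref{l.Mellin}. We apply the residue theorem to $F\Phi$, write $F=(F+E_\pm)-E_\pm$ on $\Gamma_\pm$, and move the integrals of $E_\pm\Phi$ to the real axis. In view of the signs, we get
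\begin{equation}\label{eq.residue}
2\pi|\Phi(p)\Re a_p|\le2\pi\Big|\sum_{k=n}^{r_J}a_k\Phi(k)\Big|\le\sum_\pm\int_{\Gamma_\pm}|(F+E_\pm)\Phi|\,|ds|+\pi\ga\int_{n-1/2}^{r_J+1/2}|\Phi(x)|\,dx .
\end{equation}
Put $Q=\max_{0\le l\le n}M_l(A_1/p^\sigma)^l$. By logarithmic convexity, $Q=\max\{1,M_n(A_1/p^\sigma)^n\}$.

Consider a point of $\Gamma_\pm$ satisfying~\eqref{eq.index}, and let $k$ be the least integer with $x\le k-\frac12$. Then $n\le k\le k_j$ and $k-x<\frac32$. If $n\le l<k$, then $l<\nu_j$, and by~\eqref{eq.kappa} and $16e^2<120$,
$$m_l\le e^{V_j}Y(r_j)/A_2\le r^\sigma W(r)/A_1 .$$
So each term of the sum in~\eqref{eq.Mellin} is at most $QW(r)^{k-n}$. From~\eqref{eq.Phiup} and~\eqref{eq.W} we deduce that
$$|(F+E_\pm)\Phi|\le44(k+1)\,Q\,W(r)^{3/2}e^{2n}\tau^{-n}|1+s|^{-a}\le Ce^{2n}Q\,\tau^{-n+3/2}|1+s|^{-2}.$$

On the first side we have $x=n-\frac12$ and $n/2\le r\le2p$, whence $W(r)\ge\frac\tau{30}(n/2p)^\ga$. Using~\eqref{eq.Mellin} with $k=n$, we find that
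$$|(F+E_\pm)\Phi|\le44(n+1)30^n(2p/n)^{\beta n}Q\,\tau^{-n+1/2}|1+s|^{-2}.$$

On the real segment, \eqref{eq.W} gives $|\Phi(x)|\le e^{2n}\tau^{-n}(1+x)^{-2}$ for $x\ge p$. For $x<p$ we have $W(x)\ge\tau(x/p)^\ga$, and so $|\Phi(x)|\le e^{\ga p}\tau^{-n+1/2}(1+x)^{-2}$.

Altogether, the right-hand side of~\eqref{eq.residue} is at most $(Cp/n)^{Cn}e^{\ga p}Q\tau^{-n+3/2}$. We conclude by~\eqref{eq.Philow}, noting that $1+p\le(ep/n)^n$.
\end{proof}

\subsection{Construction of extremal functions}

\begin{prop}\label{p.lower}
Let $T\ge2$ and $\theta=\ga\log(eT)+2(T-1)^{-2}$. There is $c_2\ge1$, depending only on $\ga$, $\sigma$ and $T$, with the following property. Let $A,\tau\ge1$, $p\in\N$ and $q=q(p,\tau)$, and suppose that
\begin{equation}\label{eq.I}
I:=\int_p^{2q}\nu\Big(\frac{Y_{p,\tau}(r)}A\Big)\frac{dr}{r^2}<\infty .
\end{equation}
Then there is $f\in\X(S_{\ga,1})$ such that $\widehat f$ is supported in $\La_0=\{p\}\cup(\La\cap(p,q])$, $\|f\|_{c_2A}\le c_2\tau^{1/2}$, and
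\begin{equation}\label{eq.lower}
\log|a_p|\ge p(\log\tau-\theta-2\beta I)-\omega(\tau p^\sigma/A)-(\ga+3)\log(1+p)-2 .
\end{equation}
\end{prop}

\begin{proof}
Now $C$ may also depend on $T$. Let $h_0$ and $H_0$ be the functions $h$ and $H$ for the set $Z=\La_0$. Put $R=Tq\le\infty$, $c=\ga+c_0+6$, $A_1=30T^\beta e^cA$, and
$$U(r)=\log\tau-\theta+\ga\log(r/p)-h_0(r),\qquad X(r)=r^\sigma e^{U(r)+c}/A_1,\qquad 0<r\le R .$$
The function $X$ is right-continuous, tends to $0$ at $0$, and satisfies $X(r)\le(r/t)^\beta X(t)$ for $t\le r$.

\emph{Step 1: a convergence factor.} For each $j\in\N_0$ such that $X$ takes a value at least $m_j$, let $t_j>0$ be the least $r$ with $X(r)\ge m_j$. Sums and products below run over these indices.

Let $t_j'=\min\{\max\{t_j,p\},q\}$. Since $r^\sigma e^{U(r)}\le Y(r)$ on $[p,q]$, we have $m_j\le X(t_j)\le Y(t_j')/(30A)$. By~\eqref{eq.Y}, $m_j\le Y(t)/A$ for $t\in[t_j',2t_j']$. So the index $j$ contributes at least $1/(2t_j')$ to $I$, and
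$$\sum_j\frac1{\max\{t_j,p\}}\le2I .$$
Hence $P(s)=\prod_j(1+s/t_j)^\beta$ is holomorphic and has no zeros for $x>0$. If $t_j<p$, then $m_j\le(t_j/p)^\beta\tau p^\sigma/A$. Since $\log(1+p/t)\le\log^+(p/t)+p/\max\{t,p\}$, it follows from~\eqref{eq.omega} that
\begin{equation}\label{eq.Pp}
\log P(p)\le\omega(\tau p^\sigma/A)+2\beta pI .
\end{equation}
On the other hand, if $m_j\le X(r)$, then $X(r)\le(r/t)^\beta m_j$ for all $t<t_j$, and so $X(r)/m_j\le(r/t_j)^\beta$. As $|1+s/t|\ge\max\{1,r/t\}$, we obtain
\begin{equation}\label{eq.Plow}
|P(s)|\ge e^{\omega(X(r))}\ge X(r)^n/M_n,\qquad x>0,\ r\le R,\ n\in\N_0 .
\end{equation}

\emph{Step 2: the kernel.} The function
$$G(s)=\frac{(\tau e^{-\theta})^s(s/p)^{\ga s}}{H_0(s)P(s)(1+s)^{\ga+3}}$$
is meromorphic for $x>0$, with simple poles at $\La_0$. Let $a_k$ be its residue at $k\in\N$, and let $a_0=0$. Since $\frac{1-v}{1+v}e^{2v}\le1$ for $0<v<1$, we have $|H_0'(p)|\le e^2$. Together with~\eqref{eq.Pp}, this gives~\eqref{eq.lower}.

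Let $0<|z|\le1$ and $|\arg z|\le\pi\ga/2$. By Lemma~\ref{l.Fuchs}, \eqref{eq.ss} and~\eqref{eq.Plow}, if $r\le R$ and $\dist(s,\La_0)\ge\frac12$, then for every $n\in\N_0$,
\begin{equation}\label{eq.G}
r^{\sigma n}|G(s)z^s|\le|z|^xA_1^nM_n\,e^{(x-n)(U(r)+c)}|1+s|^{-\ga-3}.
\end{equation}
We deduce that
\begin{equation}\label{eq.G2}
r^{\sigma n}|G(s)z^s|\le C\tau^{1/2}|z|^xA_1^nM_n|1+s|^{-2}
\end{equation}
in each of the following three situations.

(a) $x=n+\frac12$ and $r\le R$. This follows from~\eqref{eq.G}, since $U(r)\le\log\tau+\ga\log(1+r)$.

(b) $n\in\La_0$ and $|s-n|=\frac12$. Here $p/2\le r\le R$, so that also $U(r)\ge-C-2\log(1+r)$, and~\eqref{eq.G} applies again.

(c) $r=R<\infty$. By~\eqref{eq.atq}, we have $-\ga-6\le U(R)\le-\ga-2(T-1)^{-2}$. Moreover
$$\log|H_0(s)|\ge xh_0(R)-\sum_{\la\in\La_0}\frac{2\la x}{|s-\la|^2}\ge x\big(h_0(R)-2(T-1)^{-2}\big).$$
So~\eqref{eq.ss} gives $|G(s)z^s|\le|z|^x|P(s)|^{-1}|1+s|^{-\ga-3}$. As $U(R)+c\ge0$, \eqref{eq.Plow} gives $R^{\sigma n}\le A_1^nM_n|P(s)|$, and~\eqref{eq.G2} follows.

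\emph{Step 3: the function.} Let $D_n=\{s:x>n+\frac12,\ r<R\}$, which may be empty, and define
$$f(z)=\frac1{2\pi i}\int_{\partial D_0}G(s)z^sds .$$
By the residue theorem,
\begin{equation}\label{eq.remainder}
f(z)-\sum_{k\le n}a_kz^k=\frac1{2\pi i}\int_{\partial D_n}G(s)z^sds .
\end{equation}
If $R=\infty$, the shift of the line is justified by~\eqref{eq.G}, used with $0$ and with $n+1$, which shows that the integrand is $O(|y|^{-3})$ in the strip $\frac12\le x\le n+\frac12$. By (a) and (c), the integral in~\eqref{eq.remainder} is at most $C\tau^{1/2}A_1^nM_n|z|^{n+1/2}$. By (b) with $z=1$, and since $n!\le2(n-\frac12)^n$ for $n\ge1$,
$$n!^\sigma|a_n|\le C\tau^{1/2}A_1^nM_n .$$
Hence $\widehat f=\sum a_kz^k$, and if $\sigma=0$ then $\|f\|_{A_1}\le C\tau^{1/2}$. If $\sigma=1$, we differentiate~\eqref{eq.remainder} $n$ times and get
$$f^{(n)}(z)=n!\,a_n+\frac1{2\pi i}\int_{\partial D_n}s(s-1)\cdots(s-n+1)G(s)z^{s-n}ds .$$
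As $|s(s-1)\cdots(s-n+1)|\le r^n$ on $\partial D_n$, \eqref{eq.G2} justifies the differentiation and gives the same bound for the norm.
\end{proof}

\subsection{The growth theorem}

We will add up the functions just constructed by means of a simple observation. Suppose that $p_1<p_2<\cdots$, that $\widehat{f_i}$ has no terms of degree less than $p_i$, and that $\sum\|f_i\|_A<\infty$. Then we can choose signs, one after the other, so that $f=\sum\pm f_i$ satisfies
\begin{equation}\label{eq.hump}
|a_{p_i}(f)|\ge|a_{p_i}(f_i)|\qquad\text{for all }i .
\end{equation}

\begin{theo}\label{th.growth}
Let $\M$ be a weight sequence, $\La\subset\N$, and let $\tau_p$ and $N_p$ be as in Definition~\ref{d.N}.
\begin{itemize}
\item[(i)] If $f\in\X(S_{\ga,b})$ and $\widehat f$ changes sign only at $\La$, then there is $B>0$ such that $|a_p|\le B^p\tau_p^{3/2}N_p$ for all $p\in\N$.
\item[(ii)] There are $B>0$ and functions $f_p\in\X(S_{\ga,1})$, $p\in\N$, such that $\|f_p\|_1\le1$, $\widehat{f_p}$ is supported in $\{p\}\cup(\La\cap(p,\infty))$, and $|a_p(f_p)|\ge B^{-p}\tau_p^{-1/2}N_p$.
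\item[(iii)] There are $B>0$ and $f\in\X(S_{\ga,1})$ such that $\widehat f$ is supported in $\La$ and $|a_p|\ge B^{-p}\tau_p^{-1/2}N_p$ for all $p\in\La$.
\end{itemize}
If $\M$ satisfies (dc), the powers of $\tau_p$ may be omitted in the three statements.
\end{theo}

\begin{proof}
(i) After a dilation and a normalization, we may assume that $b>1$ and $\|f\|_A\le1$ with $A\ge1$. The number $\tau'=2\tau_p$ is not admissible at $p$, so there is a finite $q\le q(p,\tau')$ such that $\int_p^q\nu(Y_{p,\tau'}(r))r^{-2}dr\ge3$. We have $\tau'e^{\ka(r)-\ka(p)}>1$ on $[p,q)$, and hence, by~\eqref{eq.kappa}, this function is at least $1/30$ on $[p,2q]$. So Proposition~\ref{p.upper} applies with $\tau=c_1A\tau'$ and $\ep=\eta=1$.

Now $(c_1p/n)^n\le e^{c_1p}$, and $1\le e^{\omega(p^\sigma)}M_np^{-\sigma n}$ with $\omega(p^\sigma)=o(p)$. Therefore
$$|a_p|\le B^p\tau_p^{3/2}M_np^{-\sigma n}\tau_p^{p-n},\qquad 1\le n\le p,$$
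with $B$ independent of $n$ and $p$. The case $n=0$ follows from the case $n=1$ by enlarging $B$.

(ii) For finitely many $p$ we may take a multiple of $z^p$, so we assume that $m_pp^{-\sigma}\ge1$. The number $\tau=\max\{1,\min\{\tau_p/2,m_pp^{-\sigma}\}\}$ is admissible at $p$. We use Proposition~\ref{p.lower} with $A=1$ and $T=2$. If $q=\infty$, then $I\le3$. Otherwise $Y\le2^\beta q^\sigma$ on $[q,2q]$, and so $I\le3+\nu(2^\beta q^\sigma)/q$, which is bounded by~\eqref{eq.small}. We thus obtain $f$ with $|a_p|\ge B^{-p}\tau^pe^{-\omega(\tau p^\sigma)}$. Since $\tau p^\sigma\le m_p$,
$$\tau^pe^{-\omega(\tau p^\sigma)}=\min_{0\le n\le p}M_np^{-\sigma n}\tau^{p-n}.$$
This equals $M_pp^{-\sigma p}\ge N_p$ if $\tau=m_pp^{-\sigma}$. Otherwise $\tau\ge\tau_p/2$, and it is at least $2^{-p}N_p$. We take $f_p(z)=f(z/c_2)/(c_2\tau^{1/2})$.

(iii) Apply~\eqref{eq.hump} to the functions $2^{-p}f_p$, $p\in\La$.

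Finally, under (dc), \eqref{eq.taubound} shows that $\tau_p$ grows at most geometrically.
\end{proof}

\begin{rema}
To see the connection with~\cite{Thilliez03,JSS21,JMSS}, let $\sigma=0$ and $\La=\emptyset$, and assume (dc). The expansions $\widehat{f_p}$ are then monomials. By adding dilates of the $f_p$, we see that every series with $|a_p|\le B^pN_p$, $p\in\N$, is an expansion in some $S_{\ga,b}$. By (i), no other series with nonnegative coefficients is. So the Borel map on germs is onto the space of series with $|a_p|\le CB^pM_p$ if and only if $(M_p/N_p)^{1/p}$ is bounded.

A number $\tau>1$ is now admissible at $p$ when $\sum_j\min\{1,(\tau/m_j)^{1/\ga}\}\le3p$. If $(M_p/N_p)^{1/p}$ is bounded, then $N_{2n}\le M_n\tau_{2n}^n$ gives $m_n=O(\tau_{2n})$, and so
$$\sum_{j\ge n}(m_n/m_j)^{1/\ga}=O(n).$$
Conversely, this estimate gives $m_p=O(\tau_p)$, and hence the boundedness of $(M_p/N_p)^{1/p}$. The estimate is equivalent to $\ga<\ga(\M)$; see~\cite[Sect.~2.2]{JMSS}.
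\end{rema}

\section{Gap theorems}\label{s.gap}

\subsection{Convergence of the expansions}

For integers $1\le p\le q$ we write $\Theta(p,q)=\sigma\sum_{p<n\le q}1/m_n$. Note that
$$\ka(p)-\ka(q)=2\sum_{\la\in\La,\ p<\la\le q}\frac1\la-\ga\log\frac qp .$$
The following two conditions will decide convergence.
\begin{itemize}
\item[(F1)] There is $C>0$ such that $\ka(p)-\ka(q)\le C(1+\Theta(p,q))$ for all integers $1\le p\le q$.
\item[(F2)] Either $\sigma=1$ and $\sum_n1/m_n=\infty$, or
$$\int_1^\infty\nu\big(ar^\sigma e^{\ka(r)}\big)\frac{dr}{r^2}=\infty\qquad\text{for every }a>0 .$$
\end{itemize}
Integrals of this kind occur in Malliavin's uniqueness theorems~\cite{Malliavin}. For $\La=\emptyset$, (F1) is trivial, and (F2) becomes $\sum m_n^{-1/\beta}=\infty$, the quasianalyticity condition of Denjoy-Carleman, Mandelbrojt and Rodr\'{\i}guez Salinas (see~\cite{Mandelbrojt,JSS19}). For $\ga=0$, (F2) means that $\sum1/m_n=\infty$, since $\ka\le0$, and (F1) is~\eqref{eq.intro}.

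\begin{lemma}\label{l.select}
Let $K>0$, $0<\delta\le1$, $A\ge1$ and $\tau=e^{K\delta/4}$. Suppose that there are integers $p_0<q_0$, with $p_0$ arbitrarily large, such that $\ka(p_0)-\ka(q_0)\ge K(1+\Theta(p_0,q_0))$. Then there are arbitrarily large $p\in\La$ for which the integral~\eqref{eq.I} satisfies $I\le2^{\ga+3}\tau\delta/A$.
\end{lemma}

\begin{proof}
If $p_0$ is large, then $1/m_n\le\delta/2$ for $n>p_0$. So $(p_0,q_0]$ splits into at most $1+2\Theta(p_0,q_0)/\delta$ intervals with integer endpoints, on each of which $\Theta\le\delta$. On one of them $\ka$ decreases by at least $K\delta/2$. After renaming the endpoints, we have
$$\ka(p_0)-\ka(q_0)\ge2\log\tau,\qquad\Theta(p_0,q_0)\le\delta .$$
In particular $\La\cap(p_0,q_0]$ is not empty. Let $p$ be a point where $\ka$ attains its maximum on this set. The function $\ka$ is nondecreasing between its jumps, and these have size at most $2/p_0$. As $\ka(q_0)<\ka(p_0)$, it follows that $\ka\le\ka(p)+2/p_0$ on $[p_0,q_0]$. For large $p_0$ we thus have $\ka(p)-\ka(q_0)\ge\log\tau$, so that $q=q(p,\tau)\le q_0$. Moreover $Y(r)/A\le Lr^\sigma$ on $[p,2q]$, where $L=2^\ga e^2\tau/A$.

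If $\sigma=0$, then $I\le\nu(L)/p$, which tends to $0$. If $\sigma=1$, we use~\eqref{eq.nuint}. Since $m_j/j\to\infty$, the indices $j>q$ do not contribute when $p$ is large, and
$$I\le\sum_{j\le p}\frac1{\max\{m_j/L,p\}}+L\,\Theta(p,q)\le o(1)+L\delta .$$
The conclusion follows because $e^2<8$.
\end{proof}

\begin{theo}\label{th.gap}
Let $\M$ be a weight sequence, $b>0$, and let $\La\subset\N$ be infinite. The following are equivalent:
\begin{itemize}
\item[(i)] If $f\in\X(S_{\ga,b})$ and $\widehat f$ changes sign only at $\La$, then $\widehat f$ is convergent.
\item[(ii)] If $f\in\X(S_{\ga,b})$ and $\widehat f$ is supported in $\La$, then $\widehat f$ is convergent.
\item[(iii)] Conditions (F1) and (F2) hold.
\end{itemize}
The implication (iii)$\Rightarrow$(i) also holds for finite $\La$.
\end{theo}

\begin{proof}
(iii)$\Rightarrow$(i) Since $N_p\le\tau_p^p$, by Theorem~\ref{th.growth} it suffices to show that $(\tau_p)$ is bounded. If $\sigma=1$, let $p$ be so large that $m_n\ge n$ for $n>p$. Let $\tau$ be admissible at $p$, and let $q=q(p,\tau)$. On $[p,q)$ we have $Y(r)\ge r^\sigma$ and $Y(r)=ar^\sigma e^{\ka(r)}$ with $a=\tau e^{-\ka(p)}$. So (F2) and~\eqref{eq.nuint} exclude $q=\infty$. If $\sigma=1$, then~\eqref{eq.nuint} also gives
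$$3\ge\int_p^q\nu(r)\frac{dr}{r^2}\ge\Theta(p,q)-1 .$$
Thus $\Theta(p,q)\le4$ in both cases, and (F1) yields $\log\tau\le\ka(p)-\ka(q)\le5C$.

(i)$\Rightarrow$(ii) This is clear.

(ii)$\Rightarrow$(iii) We may assume that $b=1$. Suppose that (iii) fails. We claim that for every large $\tau$ there are arbitrarily large $p\in\La$ for which the integral~\eqref{eq.I}, with $A=1$, satisfies $I\le1$.

If (F1) fails, the hypothesis of Lemma~\ref{l.select} holds for every $K$, because $\ka$ is bounded on compact subsets of $[1,\infty)$. The claim follows on taking $\delta=2^{-\ga-3}/\tau$ and $K=4\delta^{-1}\log\tau$.

Suppose now that (F1) holds and (F2) fails. Then $\Theta$ is bounded, and so there is $C'$ such that $\ka(t)\ge\ka(r)-C'$ for $1\le r\le t$. Hence $q(p,\tau)=\infty$ for $\tau>e^{C'}$, and $\ka$ either is bounded on $[1,\infty)$ or tends to $\infty$. In the first case $Y(r)\le Lr^\sigma$, with $L$ independent of $p$, and $\nu(Lr^\sigma)r^{-2}$ is integrable at infinity by~\eqref{eq.nuint}. In the second case, let $a$ be such that the integral in (F2) converges; then $Y(r)\le ar^\sigma e^{\ka(r)}$ as soon as $p$ is large. In both cases $I\to0$ as $p\to\infty$, and the claim is proved.

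We apply Proposition~\ref{p.lower} with $A=1$ and $T=2$, and we use~\eqref{eq.small}. For every large integer $i$ it provides, with $\tau=i$, an arbitrarily large $p_i\in\La$ and a function $f_i$ such that $\widehat{f_i}$ is supported in $\La\cap[p_i,\infty)$ and
$$\|f_i\|_{c_2}\le c_2i^{1/2},\qquad|a_{p_i}(f_i)|\ge(i/B)^{p_i},$$
where $B$ does not depend on $i$. We choose the $p_i$ increasing and with $p_i\ge i$. By~\eqref{eq.hump}, a suitable sum $\sum\pm2^{-p_i}f_i$ has a divergent expansion supported in $\La$, contrary to (ii).
\end{proof}

\subsection{Quasianalytic continuation}

We now take $\sigma=1$ and $\ga=0$, and we ask whether a series can be continued within the class beyond its radius of convergence.

\begin{theo}\label{th.Fabry}
Let $\M$ be a weight sequence with $m_p/p\to\infty$, $b>0$, and let $\La\subset\N$ be infinite. The following are equivalent:
\begin{itemize}
\item[(i)] If $f\in\mathcal A_{\{\M\}}((0,b))$ and $\widehat f$ changes sign only at $\La$, then $\widehat f$ converges for $|z|<b$, and its sum equals $f$ on $(0,b)$.
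\item[(ii)] If $f\in\mathcal A_{\{\M\}}((0,b))$ and $\widehat f$ is supported in $\La$, then $\widehat f$ converges for $|z|<b$.
\item[(iii)] $\sum_n1/m_n=\infty$, and for every $K>0$ there is $p_K$ such that
$$2\sum_{\la\in\La,\ p<\la\le q}\frac1\la\le K\Big(1+\sum_{p<n\le q}\frac1{m_n}\Big),\qquad q\ge p\ge p_K .$$
\end{itemize}
\end{theo}

\begin{proof}
(iii)$\Rightarrow$(i) By dilation, the assertion on convergence reduces to showing that the radius of convergence is at least $1$ when $b>1$. Let $A\ge1$ be such that $\|f\|_A<\infty$, and let $0<\ep\le1$. Taking $q=2p$ in (iii), we see that $\La$ has density zero. We subtract a Taylor polynomial from $f$, delete the corresponding initial part of $\La$, and multiply by a constant. In this way we may assume that $\eta=\ep^2$ is allowed in Lemma~\ref{l.Fuchs} and that $\|f\|_A\le1$.

Put $L=c_1A(1+3/\ep)$ and $\tau=e^\ep$. Let $p$ be so large that $m_n\ge n$ for $n>p$, and let $q$ be the least integer with $\Theta(p,q)\ge L$. Then $\Theta(p,2q)\le L+2$, so (iii) gives $\ka(p)-\ka(2q)\le\ep$ for large $p$. As $\ka$ is nonincreasing, the first condition in~\eqref{eq.hyp} holds, and $Y(r)\ge r$ on $[p,2q]$. By~\eqref{eq.nuint},
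$$\int_p^q\nu\Big(\frac r{c_1A}\Big)\frac{dr}{r^2}\ge\frac{\Theta(p,q)}{c_1A}-1\ge\frac3\ep ,$$
which gives the second condition. Proposition~\ref{p.upper} with $n=1$ shows that
$$\limsup_{p\to\infty}|a_p|^{1/p}\le e^{(2c_1+1)\ep},$$
and we let $\ep\to0$. Finally, the difference between $f$ and the sum of $\widehat f$ is flat at $0$ and belongs to the class in $(0,b')$ for every $b'<b$. It vanishes by the Denjoy-Carleman theorem.

(i)$\Rightarrow$(ii) This is clear.

(ii)$\Rightarrow$(iii) We may assume that $b=1$. By Theorem~\ref{th.gap}, $\sum1/m_n=\infty$. Suppose that the second condition fails for some $K>0$, and put $\tau=e^{K/4}$. Choose $T\ge2$ such that $\theta=2(T-1)^{-2}\le K/16$, and $A\ge1$ such that $16\tau/A\le K/16$. Lemma~\ref{l.select}, with $\delta=1$, gives points $p_1<p_2<\cdots$ of $\La$ for which $2I\le K/16$. By Proposition~\ref{p.lower} and~\eqref{eq.small}, there are functions $f_i$ such that $\widehat{f_i}$ is supported in $\La\cap[p_i,\infty)$ and
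$$\|f_i\|_{c_2A}\le c_2\tau^{1/2},\qquad\log|a_{p_i}(f_i)|\ge Kp_i/8-o(p_i).$$
By~\eqref{eq.hump}, a suitable sum $\sum\pm e^{-Kp_i/16}f_i$ has a Taylor series supported in $\La$ whose radius of convergence is at most $e^{-K/16}<1$. This contradicts (ii).
\end{proof}

\begin{rema}
For $\ga=0$, Theorems~\ref{th.gap} and~\ref{th.Fabry} remain valid, with the same conditions, if $(0,b)$ is replaced by $(-b,b)$. Sufficiency follows by restriction and from the Denjoy-Carleman theorem. If condition (iii) of either theorem fails for $\La$, then it fails for an infinite subset of $\La$ whose elements have the same parity. The corresponding counterexample extends to $(-b,b)$ as an even or an odd function of the class.
\end{rema}

\section{Some examples}\label{s.ex}

\emph{Gevrey asymptotics.} Let $\sigma=0$ and $M_p=p!^\alpha$ with $\alpha>0$. Let $\La$ be infinite and such that $\sum_{\la\le r}1/\la=d\log r+O(1)$. Then $\ka(r)=(\ga-2d)\log r+O(1)$, and $\nu(t)\asymp t^{1/\alpha}$ for large $t$. So (F1) and (F2) hold if and only if
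$$\ga\ge\alpha+2d .$$
For $\La=\N$ we recover the familiar fact that a Gevrey expansion in a sector of opening $\pi\alpha+2\pi$ converges.

\medskip
\emph{Prime exponents.} Let $\sigma=1$ and $\ga=0$, and let $\La$ be the set of primes. By Mertens' theorem, $\sum_{p<\la\le q}1/\la=\log\log q-\log\log p+o(1)$ as $q\ge p\to\infty$. Three different behaviours occur among quasianalytic classes.
\begin{itemize}
\item If $m_n\asymp n(\log n)^\alpha$ with $0<\alpha<1$, no series supported in the primes can be continued within the class beyond its radius of convergence.
\item If $m_n\asymp n\log n$, which is Denjoy's class, all the Taylor series supported in the primes converge, but some of them can be so continued.
\item If $m_n\asymp n\log n\log\log n$, some Taylor series supported in the primes diverge.
\end{itemize}

\medskip
\emph{Intermediate growth.} In Denjoy's class the Taylor coefficients satisfy $|a_p|^{1/p}=O(\log p)$. Let $\La$ be such that $h(r)=(\log r)^\alpha+O(1)$, where $0<\alpha<1$. By~\eqref{eq.taubound} we need only consider $\tau\le p^2$ for large $p$, and then $\nu(Y(r))\asymp Y(r)/\log r$ on $[p,q(p,\tau))$. Put $v=(\log r)^\alpha$ and $v_0=(\log p)^\alpha$. When $\tau$ exceeds a suitable constant, the integral in Definition~\ref{d.N} is comparable to
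$$\tau\int_{v_0}^{v_0+\log\tau+O(1)}e^{v_0-v}\,\frac{dv}v\asymp\frac\tau{v_0}.$$
Hence $\tau_p\asymp(\log p)^\alpha$. Since $\omega(p\tau_p)=O(p)$, also $N_p^{1/p}\asymp(\log p)^\alpha$. By Theorem~\ref{th.growth}, every Taylor series in the class that changes sign only at $\La$ satisfies $|a_p|^{1/p}=O((\log p)^\alpha)$, and this order is attained along $\La$ by a series supported in $\La$.

\end{document}
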